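\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ex}{\mathbb{E}}
\begin{document}

\title{Extensive entanglement of distant atomic clouds at fixed laser intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a laser of fixed intensity gives two separate random clouds of
two-level atoms, in free space, a logarithmic negativity proportional to the
number of atoms. The clouds have a small fixed optical depth and a size
proportional to their distance, and the atoms can be in thermal motion. If both
clouds are illuminated, the result holds for weak fields. If only one is, it
holds for every intensity at every non-zero temperature. For two groups of
fixed size, of which only one is illuminated, we obtain the exact
large-distance negativity. The intensity threshold for entanglement then stays
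finite as the distance grows. For dilute groups on resonance, it corresponds to
a Rabi frequency of 3.98 linewidths.
\end{abstract}

\maketitle

\section{Introduction}

Two atoms that share the electromagnetic vacuum can be kept entangled by a
laser \cite{CKS}, even if only one of them is driven \cite{AF,Cas}. Similar
steady states exist for two qubits linked by a one-way channel \cite{Irf},
where an asymmetric drive makes them resistant to large losses \cite{Mot}. The
fluorescence sidebands of a driven atom can also entangle two remote receivers
\cite{LC,Gig}. For larger systems, known schemes use additional structure.
Collective spins of multilevel atoms have been entangled by engineered
dissipation \cite{MPC}. An entanglement proportional to the number of qubits
has been derived for two spin chains joined by a waveguide \cite{Lin}, and
found numerically for Rydberg atoms in a cavity \cite{Win}.

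The case of many two-level atoms in free space was studied by Camalet
\cite{Cam}, who showed that two groups A and B are generically entangled in a
weak enough field. For dilute random groups of $N_A$ and $N_B$ atoms, a large
distance $D$ apart in a plane wave, the threshold Rabi frequency and the
largest negativity were found to be
\begin{equation}
\Omega_c=\frac{\sqrt3}{2}\Gamma(1+4\delta^2)^{1/4}\Big(\frac{D_0}{D}\Big)^{1/2},
\qquad {\cal N}_{max}=\frac{9}{32(1+4\delta^2)}\Big(\frac{D_0}{D}\Big)^2 .
\label{old}
\end{equation}
Here $\Gamma$ is the linewidth, $\Gamma\delta$ the detuning, and
$D_0=k_0^{-1}(N_AN_B)^{1/2}\sin^2\theta$, where $k_0$ is the resonant
wavenumber and $\theta$ the angle between the dipoles and the line from A to B.
This indicates that large groups are entangled at a given intensity. However,
the underlying expansion is made at fixed atom numbers, and only reaches
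negativities much smaller than one. Reference \cite{Cam} leaves open the effect
of fast atomic motion, and the generality of the benefit of large groups.

Here we go beyond eq.~\eqref{old} in three ways. First, we show that leaving B
in the dark removes the decay of the threshold with distance, and doubles the
attainable negativity. Second, for clouds whose size is proportional to their
distance, we prove that the negativity grows exponentially with the number of
atoms at fixed intensity, whether one or both clouds are lit. Third, we show
that this growth persists at any temperature. With one dark cloud, thermal
motion even extends it to arbitrary intensities.

Section \ref{sec:me} presents the model. Groups of fixed size are treated in
Sec.~\ref{sec:far}, and large clouds in Sec.~\ref{sec:ext}. The last section
discusses the scope of the results. The longer estimates are given in the
appendices.

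\section{Master equation for moving laser-excited atoms}\label{sec:me}

We use the model of Ref.~\cite{Cam}, in units such that $\hbar=\Gamma=k_0=1$.
Atom $\mu$ follows a given trajectory ${\bf r}_\mu(t)$. Its lowering operator
is $\sigma_\mu=|g\rangle\langle e|$, and $n_\mu=\sigma_\mu^\dag\sigma_\mu$. In
the frame rotating at the laser frequency, the internal state obeys
\cite{L1,TGCB}
\begin{equation}
\partial_t\rho=i\sum_\mu\big[\delta n_\mu+\eta(w_\mu\sigma_\mu^\dag
+w_\mu^*\sigma_\mu),\rho\big]-\sum_{\mu,\nu}\big(z_{\mu\nu}
[\sigma_\mu^\dag,\sigma_\nu\rho]+h.c.\big), \label{me}
\end{equation}
where $\eta=\Omega/2$. For a lit atom,
$w_\mu=\exp(i{\bf K}\cdot{\bf r}_\mu)$, with ${\bf K}$ the laser wave vector.
For a dark atom, $w_\mu=0$. The couplings are $z_{\mu\mu}=1/2$ and
$z_{\mu\nu}=z({\bf r}_\mu-{\bf r}_\nu)$, where
\begin{equation}
z({\bf r})=\frac{3e^{ir}}{4r^3}\big[(1-3\cos^2\theta)(i+r)-ir^2\sin^2\theta\big]
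\end{equation}
and $\theta$ is the angle between ${\bf r}$ and the dipoles. For distinct
positions, the matrix $\mathrm{Re}\,z_{\mu\nu}$ is positive definite, as a Gram
matrix of distinct plane waves on the sphere of emission directions. Equation
\eqref{me} neglects retardation and recoil, and all our limits are taken within
this model.

We write $\lambda=1/2-i\delta$, $|O|^2=O^\dag O$, and
$F_\mu=\sum_{\nu\ne\mu}z_{\mu\nu}\sigma_\nu$. For any operator $O$,
\begin{equation}
\partial_t\av O=\sum_\mu\av{\ell_\mu^\dag O+[\sigma_\mu^\dag,O]F_\mu
+F_\mu^\dag[O,\sigma_\mu]}, \label{heis}
\end{equation}
where $\ell_\mu$ is the generator of eq.~\eqref{me} for atom $\mu$ alone. The
steady state $\pi$ of an isolated lit atom at rest, with $w=-i$, is given by
\begin{equation}
p=\av n=\frac{\eta^2}{|\lambda|^2+2\eta^2},\qquad
c=\av\sigma=\frac{p\lambda^*}{\eta}.
\end{equation}
Entanglement is measured, for given trajectories, by the negativity ${\cal N}$
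and the logarithmic negativity
$E=\ln\|\rho_{AB}^{T_B}\|_1=\ln(1+2{\cal N})$, where $T_B$ is the partial
transposition \cite{VW}. The symbols $\|\cdot\|$ and $\|\cdot\|_1$ denote the
operator and trace norms.

\section{A lit group and a distant dark group}\label{sec:far}

In this section, the atoms are at rest, A is lit, and B is dark. The positions
within each group are fixed, and B is translated by $D{\bf e}$, with
$|{\bf e}|=1$. For $\mu\in$ A and $\nu\in$ B, in terms of the untranslated
positions,
\begin{equation}
z_{\nu\mu}=\zeta e^{i{\bf e}\cdot({\bf r}_\nu-{\bf r}_\mu)}+O(D^{-2}),\qquad
|\zeta|=\frac{3\sin^2\theta}{4D}. \label{far}
\end{equation}
We assume $\sin\theta\ne0$, and expand in $1/D$ at fixed $\eta>0$.

\subsection{Negativity at any intensity and density}

The steady state $\pi_A$ of A alone is invertible. Indeed, its support is
invariant under all the $\sigma_\mu$, and under the non-Hermitian Hamiltonian
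$H'$ of eq.~\eqref{me}. We have
\[
[\sigma_\mu,H']=-i\lambda\sigma_\mu-(1-2n_\mu)(\eta w_\mu+iF_\mu),\qquad
n_\mu H'(1-n_\mu)=-\sigma_\mu^\dag(\eta w_\mu+iF_\mu).
\]
As $F_\mu$ is nilpotent, $\eta w_\mu+iF_\mu$ has an inverse that is a
polynomial in $F_\mu$. The support is thus invariant under $n_\mu$ and
$\sigma_\mu^\dag$, and is the whole space. This holds for every steady state,
so $\pi_A$ is unique. Group B alone decays to its ground state
$|{\cal G}\rangle$. Hence the joint steady state is analytic in the couplings
\eqref{far} near zero.

A block of $\rho$ with $k$ excitations of B on the left and $l$ on the right is
$O(D^{-k-l})$, since each power of the coupling raises $k+l$ by at most one. To
leading order, the operators $X_\nu=\tr_B(\sigma_\nu\rho)$ and
$Y_{\nu\nu'}=\tr_B(\sigma_\nu\rho\sigma_{\nu'}^\dag)$ are the blocks $(1,0)$
and $(1,1)$, and obey
\begin{equation}
(\Lambda X)_\nu-{\cal L}_AX_\nu=-F^A_\nu\pi_A,\qquad
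(\Lambda Y+Y\Lambda^\dag)_{\nu\nu'}-{\cal L}_AY_{\nu\nu'}
=-F^A_\nu X_{\nu'}^\dag-X_\nu F_{\nu'}^{A\dag}. \label{XY}
\end{equation}
Here ${\cal L}_A$ is the generator for A alone,
$F_\nu^A=\sum_{\mu\in A}z_{\nu\mu}\sigma_\mu$, and $\Lambda$ is the matrix
$z-i\delta$ restricted to B. These are the equations of a weakly coupled
cascaded system \cite{GC,dV}. Their solution is unique, because
$\Lambda+\Lambda^\dag>0$.

Since $\pi_A$ is invertible, second-order perturbation theory gives the small
eigenvalues of $\rho^{T_B}$, and
\begin{equation}
{\cal N}=\tr{\cal S}_-+O(D^{-3}),\qquad
{\cal S}_{\nu\nu'}=Y_{\nu'\nu}-X_\nu^\dag\pi_A^{-1}X_{\nu'}, \label{S}
\end{equation}
where $\tr{\cal S}_-$ is the absolute sum of the negative eigenvalues of
${\cal S}$. With the leading term of eq.~\eqref{far}, $D^2{\cal S}$ does not
depend on $D$. Whether ${\cal S}$ has a negative eigenvalue is therefore
independent of the distance.

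It has one on a whole interval $0<\eta<\eta_0$, under a mild condition. Let
$\tilde\sigma_\mu=\sigma_\mu-\av{\sigma_\mu}$. Reference \cite{Cam} shows that
$\av{\tilde\sigma_\mu\tilde\sigma_\nu}=\eta^2v_{\mu\nu}+O(\eta^3)$, and that
$\av{|\tilde\sigma_\mu|^2}$ vanishes up to second order. Being even in $\eta$,
the latter is $O(\eta^4)$. Suppose that $v_{\mu\nu}$ has a non-zero $1/D$ term
for one pair $\mu\in$ A, $\nu\in$ B. By the Cauchy--Schwarz inequality,
$\tr(X_\nu^\dag\pi_A^{-1}X_\nu)\ge
|\tr\tilde\sigma_\mu X_\nu|^2/\av{|\tilde\sigma_\mu|^2}$, which stays away from
zero as $\eta\to0$. Since $\tr Y_{\nu\nu}=O(\eta^2)$, we get $\tr{\cal S}<0$
for small $\eta$. No diluteness is required here.

\subsection{Dilute groups}

We now let the couplings within each group tend to zero in $D^2{\cal S}$, which
depends continuously on them. For one lit atom, and $\xi=1/2-i\Delta$, define
\begin{gather}
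X=(\xi-\ell)^{-1}[(\sigma-c)\pi],\qquad
Y=(1-\ell)^{-1}[(\sigma-c)X^\dag+h.c.],\qquad S=Y-X^\dag\pi^{-1}X,\nonumber\\
x(\delta,\Delta)=\tr X^\dag\pi^{-1}X,\qquad y(\delta,\Delta)=\tr Y. \label{xy}
\end{gather}
For atoms at rest, $\Delta=\delta$. Put $X'=X+(c/\lambda)\pi$ and
$Y'=S+X'^\dag\pi^{-1}X'$. Substitution shows that eq.~\eqref{XY} is solved by
\[
X_\nu=-\sum_\mu z_{\nu\mu}X'_\mu,\qquad
Y_{\nu\nu'}=\sum_\mu z_{\nu\mu}z_{\nu'\mu}^*Y'_\mu
+\sum_{\mu\ne\mu'}z_{\nu\mu}z_{\nu'\mu'}^*X'_\mu\otimes X_{\mu'}'^\dag,
\]
with a factor $\pi$ understood for each remaining atom of A. The terms
$\mu\ne\mu'$ cancel in ${\cal S}$, and the matrix $z_{\nu\mu}^*z_{\nu'\mu}$ has
rank one and does not depend on $\mu$. Thus
\begin{equation}
{\cal N}\simeq\frac9{16}\Big(\frac{D_0}D\Big)^2f_{N_A},\qquad
f_n=\frac1n\tr\Big(\sum_{\mu=1}^nS_\mu\otimes\pi^{\otimes(n-1)}\Big)_- .
\label{Ndil}
\end{equation}
Multiplying the sum on both sides by $(\pi^{-1/2})^{\otimes n}$ shows that
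$f_n>0$ if and only if $S$ has a negative eigenvalue. Taking its trace gives
$f_n\ge f=x-y$. Moreover, $f_n=\max(f,0)+O(n^{-1/2})$. Indeed, $S+f\pi$ is
traceless, so the corresponding sum $M$ satisfies
$\|M\|_1^2\le\tr[M(\pi^{-1})^{\otimes n}M]=O(n)$.

The matrix $S$ is evaluated in Appendix \ref{app:one}. For $\eta\to0$,
$f\to(1+4\delta^2)^{-1}$, and the negativity of large groups is twice the
maximum in eq.~\eqref{old}. On resonance, with $s=8\eta^2$ the saturation
parameter,
\begin{equation}
f=\frac{36-12s-17s^2-s^3}{4(1+s)(3+s)^2}, \label{f}
\end{equation}
which is positive below $s\simeq1.117$. The determinant of $S$ has the sign of
\begin{equation}
{\cal P}(s)=s^6-4s^5-612s^4-7344s^3-31536s^2-62208s-46656. \label{P}
\end{equation}
By Descartes' rule, ${\cal P}$ has one positive root, $s_c\simeq31.7$. Dilute
groups of any sizes are therefore entangled at all large distances if
\begin{equation}
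0<\Omega<\Gamma\sqrt{s_c/2}\simeq3.98\,\Gamma .
\end{equation}
Above this value, $S>0$ and the coefficient in eq.~\eqref{Ndil} vanishes. Two
single atoms are then separable at large distances \cite{HHH}.

\section{Extensive entanglement}\label{sec:ext}

Let $R_1$ and $R_2$ be bounded open regions whose closures are strictly
separated by a plane. At time $0$, each of the dilated regions $LR_1$ and
$LR_2$ contains $N/2$ independent, uniformly distributed atoms. The atoms move
with constant independent velocities ${\bf v}_\mu$, drawn from a Maxwell
distribution of temperature $T\ge0$. Groups A and B consist of the atoms in
$LR_A$ and $LR_B$ at time $0$, where $R_A\subset R_1$ and $R_B\subset R_2$ are
open and non-empty. The other atoms are traced out. We keep
\begin{equation}
b=N/L^2
\end{equation}
fixed, which fixes the optical depth. The state at time $-\tau$, where
$\tau=\ln^2b$, is arbitrary and may depend on the trajectories. For $T=0$, this
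includes the steady state.

Fix the regions, $T$, $\delta$, $\varepsilon>0$ and $0<\alpha\le1/20$. We prove
the following two statements. In each, the bound on $E$ holds at time $0$, with
probability at least $1-\varepsilon$, for all sufficiently large $N$.

\emph{(i) Let both clouds be lit. For every small enough $\eta>0$, and
$\eta^{7/2}\le b\le\eta^{5/2}$,}
\begin{equation}
E\ge\eta^8N. \label{res1}
\end{equation}

\emph{(ii) Let only the first cloud be lit, with $\eta>0$. Assume that (a)
$R_A=R_1$ and $T>0$, or (b) $R_A=R_1$, $T=0$ and $f>0$, or (c) $\eta$ is small
enough. Then, for every small enough $b>0$,}
\begin{equation}
E\ge b^{1+3\alpha}N. \label{res2}
\end{equation}

Since $E\le N_B\ln2$, the linear growth is optimal. Note also that $bN$ is of
the order of $(D_0/D)^2$. Up to the factor $b^{3\alpha}$, eq.~\eqref{res2}
thus continues the law \eqref{Ndil}, as a lower bound on $E$, to arbitrarily
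large values.

Below, $C$ and the constants in $O(\cdot)$ do not depend on $N$ or $b$, nor, in
case (i), on $\eta$. The parameter $b$ is small, and $N$ is large for given
$b$. Transients such as $e^{-\tau/16}$ are smaller than any power of $b$.

\subsection{A lower bound on the logarithmic negativity}

For operators $A_\nu$ on A and $B_\nu$ on B, let $H_A=\sum|A_\nu|^2$,
$H_B=\sum|B_\nu|^2$, $K=\sum A_\nu B_\nu$, and
\begin{equation}
Q=\tfrac12(H_A+H_B)-K,\qquad W=Q+Q^\dag .
\end{equation}
The condition $\av W<0$ is an entanglement criterion of the Hillery--Zubairy
type \cite{HZ}. We need a quantitative version. If $\av W<0$, and
$[Q,Q^\dag]\le\gamma W+{\cal R}$ with numbers $\gamma\ge0$ and ${\cal R}>0$,
then
\begin{equation}
E\ge\av W^2/2{\cal R}. \label{lem}
\end{equation}

To prove it, take $h$ small, $a_0=(1-hH_A)^{1/2}$ and $a_\nu=\sqrt hA_\nu$, and
define $b_j$ likewise. Then $\sum_ja_j\otimes b_j=1-hQ+O(h^2)$. Any power of
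this sum reads $U=\sum_Ja_J\otimes b_J$, with $\sum|a_J|^2=\sum|b_J|^2=1$. With
a bar denoting complex conjugation,
\[
(U^\dag U)^{T_B}=\sum_{J,J'}(a_J\otimes\bar b_{J'})^\dag(a_{J'}\otimes\bar b_J).
\]
This operator has norm at most one, by the Cauchy--Schwarz inequality. Hence
$\tr(\rho_{AB}U^\dag U)\le e^E$. Letting $h\to0$ gives
$E\ge g(u)=\ln\tr(e^{-uQ}\rho_{AB}e^{-uQ^\dag})$ for all $u\ge0$. In the
normalized evolved state, $g'=-\av W_u$ and
\[
g''=\av{W^2}_u-\av W_u^2-\av{[Q,Q^\dag]}_u\ge\gamma g'-{\cal R}.
\]
So $g''\ge-{\cal R}$ as long as $g'\ge0$. Taking $u=|\av W|/{\cal R}$ yields
eq.~\eqref{lem}.

We apply this bound to families of at most $N$ operators of the form
$G_\nu=\sum_\mu g_{\nu\mu}$, with
$g_{\nu\mu}=\sum_{i=0}^3M^i_{\nu\mu}\sigma^i_\mu$, where the $\sigma^i$ are the
identity and the Pauli matrices. Such a family is said to have size $a$ if
$\|M^i\|\le a$ for all $i$. For any numerical matrix $M$ and operators $O_\mu$,
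\begin{equation}
\sum_\nu\Big|\sum_\mu M_{\nu\mu}O_\mu\Big|^2\le\|M\|^2\sum_\mu|O_\mu|^2,
\label{basic}
\end{equation}
so $\sum|G_\nu|^2$ and $\sum|G_\nu^\dag|^2$ are at most $Ca^2N$. For two
families of size $a$, the block matrix
$[G_\nu,G'_{\nu'}]=\sum M^i_{\nu\mu}[\sigma_\mu^i,\sigma_\mu^j]M'^j_{\nu'\mu}$
has norm at most $Ca^2$. Now
$[Q,Q^\dag]=\frac12([H_A+H_B,K]+h.c.)+[K,K^\dag]$, where
\begin{align*}
[H_A,K]&=\sum_{\nu,\nu'}\big(A_{\nu'}^\dag[A_{\nu'},A_\nu]B_\nu
+B_\nu[A_{\nu'}^\dag,A_\nu]A_{\nu'}\big),\\
[K,K^\dag]&=\sum_{\nu,\nu'}\big(A_\nu[B_\nu,B_{\nu'}^\dag]A_{\nu'}^\dag
+B_{\nu'}^\dag[A_\nu,A_{\nu'}^\dag]B_\nu\big).
\end{align*}
Each term is the product of a row, a block matrix and a column. If the
$A_\nu$ have size $a\le C$ and the $B_\nu$ have size $C$, both commutators are
$O(a^2N)$, and likewise $[H_B,K]=O(N)$. We can then take ${\cal R}=CN$. If
$B_\nu=\sigma_\nu$, the contribution of $H_B$ is exactly
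$-(K+K^\dag)/2\le W/2$, and we can take ${\cal R}=Ca^2N$.

\subsection{Couplings in a random cloud}

The sums $\sum_\nu|z_{\mu\nu}|$ grow as $\sqrt{bN}$, and close pairs of atoms
are strongly coupled. Nevertheless, most atoms are weakly coupled in the
following sense. Let $\kappa=b^{1/2-\alpha}$. We show in Appendix
\ref{app:geo} that, with probability at least $1-\varepsilon/2$, there is a set
of at least $(1-b)N$ atoms, called good, such that, for $-\tau\le t\le0$,
\begin{equation}
\|Z(t)\|\le\kappa,\qquad
\sum_{\mu\ {\rm good}}\big(|F_\mu^{\rm bad}|^2+|F_\mu^{{\rm bad}\dag}|^2\big)
\le\kappa^4N. \label{H}
\end{equation}
Here $Z$ is the off-diagonal part of $z$ restricted to the good atoms, and
$F_\mu^{\rm bad}$ is the part of $F_\mu$ due to the other atoms. These remain
in the dynamics. By eq.~\eqref{basic},
\begin{equation}
\sum_{\mu\ {\rm good}}\big(|F_\mu|^2+|F_\mu^\dag|^2\big)\le C\kappa^2N. \label{FF}
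\end{equation}
From now on, except in Appendix \ref{app:geo}, sums run over good atoms.

\subsection{Two lit clouds}

Take $\alpha=1/20$. The range of $b$ in (i) then gives $\kappa\le\eta$ and
$b/\kappa\ge\eta^{77/40}\gg\eta^2$. Let
$\delta_\mu=\delta-{\bf K}\cdot{\bf v}_\mu$,
$u_\mu=iw_\mu/(1/2-i\delta_\mu)$, and $a_\mu=\sigma_\mu-\eta u_\mu$. Let $P$ be
the off-diagonal part of the matrix $\av{a_\mu a_\nu}$. Appendix \ref{app:weak}
shows that, at time $0$,
\begin{equation}
\sum_\mu\av{|a_\mu|^2}+\|P-\eta^2V\|_1\le C\eta^4N,\qquad
V_{\mu\nu}=\int_{-\tau/4}^0e^{2\lambda t}Z_{\mu\nu}(u_\mu^2+u_\nu^2)\,dt.
\label{weak}
\end{equation}
The matrix $V$ is the dilute pair amplitude of Ref.~\cite{Cam}, extended to
moving atoms. It obeys $\|V\|\le C\kappa$.

With probability tending to one, all speeds are below $L^{1/4}$. Then,
uniformly over the pairs of atoms in different clouds,
\begin{equation}
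z_{\nu\mu}(t)=z_{\nu\mu}(0)\,
e^{i\hat{\bf r}\cdot({\bf v}_\nu-{\bf v}_\mu)t}+o(1/L), \label{dop}
\end{equation}
where the unit vector $\hat{\bf r}$ points from $\mu$ to $\nu$. Hence
$V_{\mu\nu}=z_{\mu\nu}(c_1w_\mu^2+c_2w_\nu^2)+O(b/L)$, where $c_1$ and $c_2$
are bounded non-vanishing functions of $\hat{\bf r}$ and of the two velocities.
The cross term of $|V_{\mu\nu}|^2$ averages to zero, by the Riemann--Lebesgue
lemma. By the law of large numbers,
$\sum_{\mu\in A,\nu\in B}|V_{\mu\nu}|^2\ge bN/C$. The omission of the bad atoms
costs only $O(b^2N)$.

For good $\nu\in$ B, we choose $B_\nu=a_\nu$ and
$A_\nu=\kappa^{-1}\sum_{\mu\in A}V_{\mu\nu}^*a_\mu$. Equations \eqref{basic}
and \eqref{weak} give
\[
\av W\le C\eta^4N-\frac{2\eta^2}\kappa\sum_{\mu\in A,\nu\in B}|V_{\mu\nu}|^2
\le-\frac{\eta^2bN}{C\kappa}.
\]
With ${\cal R}=CN$, eq.~\eqref{lem} yields $E\ge\eta^{157/20}N/C$, which proves
(i).

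\subsection{One lit cloud}

For a dark atom of position $L{\bf r}$ and velocity ${\bf v}$, define
\begin{equation}
J({\bf r},{\bf v})=\int_{R_1}\frac{\sin^4\theta\,d{\bf r}'}{|{\bf r}-{\bf r}'|^2}\;
\Ex_{{\bf v}'}\big[1_{R_A}({\bf r}')\,x(\delta',\Delta)-y(\delta',\Delta)\big].
\label{J}
\end{equation}
The average is over the velocity ${\bf v}'$ of a lit atom. The Doppler-shifted
detunings are $\delta'=\delta-{\bf K}\cdot{\bf v}'$ and
$\Delta=\delta'-\hat{\bf r}\cdot({\bf v}-{\bf v}')$, and $\theta$ and
$\hat{\bf r}$ refer to ${\bf r}-{\bf r}'$. The term $x$ measures the
correlation of the dark atom with A, and $y$ the incoherent light that it
receives.

Suppose that $J>0$ with non-zero probability for an atom of B. Appendix
\ref{app:dark} then constructs a family $A_\nu$ of size $C\kappa$ such that,
with $B_\nu=\sigma_\nu$,
\begin{equation}
\av W\le-bN/C+C\kappa^{5/2}N. \label{Wdark}
\end{equation}
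As $\kappa^{5/2}\le b^{9/8}$, the first term dominates. With
${\cal R}=C\kappa^2N$, eq.~\eqref{lem} gives $E\ge b^{1+2\alpha}N/C$, and hence
eq.~\eqref{res2}.

It remains to check the sign of $J$. In case (b), $J$ is a positive multiple of
$f$. In case (c), as $\eta\to0$, $x$ has a positive limit while $y\to0$
uniformly, so $J$ becomes positive by Fatou's lemma. In case (a), we use
\begin{equation}
\lim_{|\Delta|\to\infty}\Delta^2x=1-2p+2p^2,\qquad
\lim_{|\Delta|\to\infty}\Delta^2y=2p^2,\qquad
|y|\le C\frac{1+\delta'^2}{1+\Delta^2}, \label{tails}
\end{equation}
derived in Appendix \ref{app:one}, with $p$ evaluated at $\delta'$. The
difference of the two limits is $1-2p$, which is positive at every intensity.
Take ${\bf v}=u{\bf e}$, with ${\bf e}$ normal to the separating plane, so that
$|\hat{\bf r}\cdot{\bf e}|$ is bounded away from zero. Then $u^2|y|$ is bounded
by a polynomial in $|{\bf v}'|$. Fatou's lemma for $x$, and dominated
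convergence for $y$, give $\liminf_{u\to\infty}u^2J>0$. By the same two
theorems, $J$ is lower semicontinuous. It is thus positive on an open set,
which has non-zero probability for $T>0$. This completes the proof of (ii).

\section{Conclusion}

Laser light scattered in free space entangles two distant random clouds in
proportion to their number of atoms, at fixed intensity and at any temperature
of the atomic motion. Leaving one group in the dark makes the intensity
threshold independent of the distance. Thermal motion then lifts the
restriction on the intensity, since some dark atoms are Doppler shifted into
the wings of the fluorescence spectrum, where correlation exceeds noise.

The constants in the extensive bounds have not been optimized. In case (a), at
high intensity and low temperature, the relevant atoms are rare, and the
allowed values of $b$ can be very small. The proofs do not cover optically
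thick clouds, or two strongly lit clouds. It also remains to include
retardation, and to determine how much of this entanglement can be distilled.

\appendix

\section{Single-atom matrices}\label{app:one}

The matrix $X$ of eq.~\eqref{xy} is traceless, and the Bloch equations give
\begin{gather*}
(\xi+\lambda)X_{eg}+2\eta X_{ee}=-c^2,\qquad
(\xi+\lambda^*)X_{ge}+2\eta X_{ee}=2p^2,\\
(\xi+1)X_{ee}-\eta(X_{eg}+X_{ge})=-pc .
\end{gather*}
Also, $p\pi^{-1}=|e\rangle\langle e|+|\chi\rangle\langle\chi|$, with
$\langle\chi|=\langle g|-(\lambda/\eta)\langle e|$. Therefore
\begin{gather*}
px=|X_{ee}|^2+|X_{eg}|^2+|X_{ge}-\lambda X_{ee}/\eta|^2
+|X_{ee}+\lambda X_{eg}/\eta|^2,\\
y=2\,\mathrm{Re}X_{ge}=4p^2\,\mathrm{Re}\,\frac{(\xi+1)^2+2\eta^2}
{(\xi+1)(\xi+\lambda)(\xi+\lambda^*)+2\eta^2(2\xi+1)} .
\end{gather*}
The function $y$ is the broadened Mollow spectrum \cite{Mol}.

For $\eta\to0$, $X_{eg}\sim-c^2/(\xi+\lambda)$, $X_{ee}=O(\eta^3)$ and
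$X_{ge}=O(\eta^4)$, so $x\to|\xi+\lambda|^{-2}$. The resolvent
$(\xi-\ell)^{-1}$ is uniformly bounded, and $\|(\sigma-c)\pi\|_1\le2\eta$, so
$y\to0$ uniformly. For $|\Delta|\to\infty$,
$\xi(X_{eg},X_{ge},X_{ee})\to(-c^2,2p^2,-pc)$, and the fraction in $y$ is
$1/\xi+O(\xi^{-3})$. With $|c|^2=p(1-2p)$ and $\lambda c/\eta=1-2p$, this gives
the limits \eqref{tails}. The bound in eq.~\eqref{tails} follows from
$(\xi-\ell)^{-1}=\xi^{-1}+\xi^{-2}\ell+\xi^{-2}(\xi-\ell)^{-1}\ell^2$ and
$\mathrm{Re}\,\xi^{-1}=1/2|\xi|^2$.

For $\delta=\Delta=0$, let $k=s^2/[2(1+s)^2(3+s)]$. Then
\begin{gather*}
X_{ee}=\frac{2k\eta(s-3)}s,\qquad X_{ge}=\frac{k(9+s)}2,\qquad
X_{eg}=-\frac{k(6-s+s^2)}{2s},\\
Y_{ee}=k\frac{s^3+12s^2-11s+18}{2(1+s)(6+s)},\qquad
Y_{eg}=4k\eta\frac{s^2+13s-8}{(1+s)(6+s)},\qquad \tr Y=k(9+s).
\end{gather*}
The matrix $\tilde S=8(1+s)^2(3+s)^2(6+s)S$ thus has the elements
\begin{align*}
\tilde S_{ee}&=s(s^4+7s^3-102s^2-324s-216),\\
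\tilde S_{eg}&=\sqrt{2s}\,(1+s)(5s^3+54s^2-36s-216),\\
\tilde S_{gg}&=s^5+41s^4+376s^3+624s^2-144s-432 .
\end{align*}
Its trace gives eq.~\eqref{f}, and its determinant is $s^2(1+s)^2{\cal P}(s)$.

\section{Construction of the set of good atoms}\label{app:geo}

Standard matrix concentration bounds lose a factor that grows with $\ln N$.
We avoid it by reducing the weight of a few atoms, in the spirit of
Ref.~\cite{RV}. The tool is the barrier method \cite{BSS,SV}, with the
potential of Ref.~\cite{ALO}.

\subsection{Weights for a sum of random operators}

Let $\Xi_1,\dots,\Xi_N$ be random positive operators on a Hilbert space,
revealed in turn, with $\tr\Xi_\mu\le1$ and
$\Ex[\Xi_\mu|{\rm past}]\le1/N$. We show that, for any integer $q\ge2$, there
are weights $d_\mu\ge1$, known at step $\mu$, such that
\begin{equation}
\Ex d_\mu^q\le1+2^q,\qquad
\Ex\Big\|\sum_\mu\Xi_\mu/d_\mu\Big\|\le2+2^q. \label{wts}
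\end{equation}

For a positive trace-class $M$ and $u>\|M\|$, let $R=(u-M)^{-1}$,
$t_k=u^{-k}+N^{-1}\tr(R^k-u^{-k})$, and
\[
\Phi(M)=\min_u\big[u+t_{q-1}/(q-1)\big].
\]
Then $\Phi(M)\ge\|M\|$, $\Phi(0)\le2$, and $t_q=1$ at the minimum. Let $M$ be
the weighted sum before step $\mu$, and take the minimizing $u$. The
assumptions give $\Ex[\tr R^q\Xi_\mu|{\rm past}]\le t_q=1$. Set
$d_\mu=\max(1,2\tr R\Xi_\mu)$. By Jensen's inequality,
$(\tr R\Xi_\mu)^q\le\tr R^q\Xi_\mu$, which proves the first bound.

The operator $U=R^{1/2}\Xi_\mu R^{1/2}/d_\mu$ has trace at most $1/2$. At the
same $u$, the new resolvent is $R'=R^{1/2}(1+U')R^{1/2}$, with
$U'=U(1-U)^{-1}\le2U$. The difference $\tr(R'^{q-1}-R^{q-1})$ is a sum of fewer
than $2^{q-1}$ terms $\tr\prod_i(U'^{1/2}R^{k_i}U'^{1/2})$, with
$\sum k_i=q-1$. Each is bounded by $\prod_i\tr U'R^{k_i}$. As $\tr U'\le1$,
Jensen's inequality bounds this product by
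$\tr U'R^{q-1}\le2\tr R^q\Xi_\mu$. So $\Ex\Phi$ increases by at most $2^q/N$
per step, which proves the second bound.

\subsection{Application to the dipole kernel}

With probability tending to one, all distances stay below some $C_0L$ for
$-\tau\le t\le0$. Let $h_0=\chi(r)z$, where the cutoff $0\le\chi\le1$ has a
bounded derivative, equals $1$ on $[2,C_0L]$, and vanishes outside
$[1,C_0L+1]$. Let $h_1,h_2,h_3$ be the components of $\nabla h_0$. Then
$|h_j|\le C/(1+r)$, and $\int|h_j|^2\le CL$.

The Fourier transforms also obey $|\hat h_j({\bf k})|\le CL$. Indeed, up to a
function of $L^1$ norm $O(L)$, $h_j$ is a polynomial in $\hat{\bf r}$ times
$e^{ir}/r$, restricted to $r\le C_0L$. For $k\ge1/2$, the angular integral is
$O(1/r)$. For $k<1/2$, one integrates by parts in $r$. Note finally that, given
${\bf v}_\mu$, the position ${\bf r}_\mu(t)$ has a density at most $C/L^3$.

We reveal the atoms in turn, and use eq.~\eqref{wts} twice, with exponent $4q$.
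First, consider the vectors
$\varphi_\nu^j({\bf r},t)=h_j({\bf r}-{\bf r}_\nu(t))$ of
$L^2(\mathbb R^3\times[-\tau,0])$, and
$\Xi_\nu=\sum_j|\varphi_\nu^j\rangle\langle\varphi_\nu^j|/CL\tau$. For a
suitable $C$, the above bounds and Plancherel's theorem give $\tr\Xi_\nu\le1$
and $\Ex\Xi_\nu\le L^{-2}\le1/N$. By Markov's inequality, we get weights
$d'_\nu$ such that, outside an event of probability $\varepsilon/8$,
\begin{equation}
\Big\|\sum_\nu y_\nu\varphi_\nu^j\Big\|^2\le CL\tau\sum_\nu d'_\nu|y_\nu|^2
\quad\text{for all $j$ and all numbers } y_\nu. \label{step1}
\end{equation}

Second, let $\omega_\mu=1+|{\bf v}_\mu|^2$, so that
$|{\bf v}_\mu-{\bf v}_\nu|^2\le\omega_\mu\omega_\nu$. Let
$\psi_\mu(t)\in\mathbb C^N$ have the components
$h_0({\bf r}_\mu-{\bf r}_\nu)/(\omega_\mu\omega_\nu d'_\nu)^{1/2}$ for
$\nu<\mu$, and $0$ otherwise. Put
\[
\Theta_\mu=\int_{-\tau}^0
(\psi_\mu\psi_\mu^\dag+\dot\psi_\mu\dot\psi_\mu^\dag)\,dt
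\]
if eq.~\eqref{step1} holds for the atoms $\nu<\mu$, and $\Theta_\mu=0$
otherwise. Averaging over ${\bf r}_\mu$ with eq.~\eqref{step1} gives
$\Ex[\Theta_\mu|{\rm past}]\le C\tau/L^2=C\tau b/N$.

Given atom $\mu$, $\tr\Theta_\mu/\tau$ is bounded by a sum of independent terms,
the time averages of $C(1+|{\bf r}_\mu-{\bf r}_\nu|)^{-2}$. Their means are
$O(L^{-2})$, and their higher moments $O(L^{-3})$. For independent non-negative
variables, Rosenthal's inequality \cite{Ros} states that
$\Ex(\sum U_\nu)^k\le C_k[(\sum\Ex U_\nu)^k+\sum\Ex U_\nu^k]$. So each moment
of $\vartheta_\mu=\max(1,\tr\Theta_\mu/\tau b)$ is bounded for large $L$. We
apply eq.~\eqref{wts} to $\Theta_\mu/C\tau b\vartheta_\mu$, and call the
weights $d''_\mu$.

For $\tau\ge1$, the one-dimensional Sobolev inequality gives
$\psi_\mu(t)\psi_\mu(t)^\dag\le2\Theta_\mu$ for all $t$, when
eq.~\eqref{step1} holds. This bounds the lower triangular part of the weighted
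coupling matrix, and the upper part is its transpose. Set
$d_\mu=\omega_\mu\vartheta_\mu d'_\mu d''_\mu$. By the H\"older and Markov
inequalities, outside two more events of probability $\varepsilon/8$,
\begin{equation}
\sup_{-\tau\le t\le0}\Big\|\Big(\frac{h_0({\bf r}_\mu-{\bf r}_\nu)}
{\sqrt{d_\mu d_\nu}}\Big)_{\mu\nu}\Big\|\le C\sqrt{\tau b},\qquad
\sum_\mu d_\mu^q\le CN. \label{step2}
\end{equation}

Let $m=b^{-\alpha/2}$ and $q\ge2+4/\alpha$. An atom is called good if
$d_\mu\le m$, and if no other atom comes within a distance $2$ of it for
$-\tau\le t\le0$. The mean number of such encounters is
$O(\tau N^2/L^3)=o(N)$. Hence there are at most $CNm^{-q}+o(N)\le bN$ bad
atoms, and $\sum_{\rm bad}d_\nu\le CNm^{1-q}+o(N)$. All the couplings of a good
atom are given by $h_0$. So eq.~\eqref{step2} gives
$\|Z\|\le Cm\sqrt{\tau b}\le\kappa$. With eq.~\eqref{basic}, it also bounds the
sum in eq.~\eqref{H} by $C\tau bm\sum_{\rm bad}d_\nu\le C\tau b^3N\le\kappa^4N$.

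\section{Derivation of equation \eqref{weak}}\label{app:weak}

Equation \eqref{heis} and $\dot u_\mu=-\lambda u_\mu+iw_\mu$ give, with
$\Pi_\mu=2i\eta w_\mu n_\mu+(1-2n_\mu)F_\mu$ and $\mu\ne\nu$,
\begin{align}
\partial_t\av{n_\mu}&=-\av{n_\mu}
+2\,\mathrm{Re}\av{\sigma_\mu^\dag(i\eta w_\mu-F_\mu)}, \label{ndot}\\
\partial_t\av{|a_\mu|^2}&=-\av{|a_\mu|^2}
-2\,\mathrm{Re}\av{a_\mu^\dag\Pi_\mu},\nonumber\\
\partial_tP_{\mu\nu}&=-2\lambda P_{\mu\nu}-\av{\Pi_\mu a_\nu}
-\av{\Pi_\nu a_\mu}.\nonumber
\end{align}
Let ${\sf n}=\sum\av{n_\mu}$. By eq.~\eqref{H},
$\sum\av{|F_\mu|^2}\le2\kappa^2{\sf n}+2\kappa^4N$. Since $\kappa\le\eta$, the
first equation gives $\dot{\sf n}\le-{\sf n}/4+C\eta^2N$. For $t\ge-3\tau/4$,
we thus have ${\sf n}\le C\eta^2N$ and $\sum\av{|\Pi_\mu|^2}\le C\eta^4N$. The
second equation then gives $\sum\av{|a_\mu|^2}\le C\eta^4N$ for $t\ge-\tau/2$.

A matrix $\av{O_\mu a_\nu}$ has a trace norm at most
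$(\sum\av{|O_\mu^\dag|^2}\sum\av{|a_\nu|^2})^{1/2}$, and removing its diagonal
at most doubles this norm. Let $F'_\mu=F_\mu-F_\mu^{\rm bad}$. It commutes with
$n_\mu$, and $|F_\mu'^\dag|^2\le|F'_\mu|^2+\kappa^2$, so that
$\sum\av{n_\mu|F_\mu'^\dag|^2}\le2\kappa^2{\sf n}$. The three choices
$O_\mu=\eta w_\mu n_\mu$, $(1-2n_\mu)F_\mu^{\rm bad}$ and $n_\mu F'_\mu$
therefore give trace norms $O(\eta^4N)$.

The remaining matrix $\av{F'_\mu a_\nu}$ is the product of $Z$ with
\[
\av{\sigma_\mu a_\nu}=P_{\mu\nu}-\eta^2u_\nu^2\delta_{\mu\nu}
+\eta u_\mu(1-2\delta_{\mu\nu})\av{a_\nu},
\]
whose last term has a trace norm $O(\eta^3N)$. Consequently,
\[
\partial_tP_{\mu\nu}=-2\lambda P_{\mu\nu}+\eta^2Z_{\mu\nu}(u_\mu^2+u_\nu^2)
+{\cal E}_{\mu\nu},\qquad \|{\cal E}\|_1\le C(\kappa\|P\|_1+\eta^4N).
\]
Starting from $\|P\|_1\le CN$ at $t=-\tau/2$, Gr\"onwall's inequality gives
$\|P\|_1\le C\eta^3N$ for $t\ge-\tau/4$. Then $\|{\cal E}\|_1\le C\eta^4N$, and
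an integration from $-\tau/4$ to $0$ yields eq.~\eqref{weak}.

\section{Derivation of equation \eqref{Wdark}}\label{app:dark}

Here $\mu$ labels good lit atoms, $\nu$ good dark atoms, and
$t_0=-\tau/2\le t\le0$. Let $\pi_\mu(t)$ be the single-atom steady state for
the detuning $\delta_\mu$, rotated to follow the phase of $w_\mu(t)$. It solves
the uncoupled equation of motion. Averages in $\otimes_\mu\pi_\mu(t)$ are
written $\av\cdot_\pi$.

\subsection{Lit atoms}

For $O$ acting on the good lit atoms, let
$\partial_\mu^iO=\frac12\tr_\mu(\sigma_\mu^iO)$ for $i=1,2,3$, and
$\|\nabla O\|^2=\|\sum_{\mu,i}|\partial_\mu^iO|^2\|$. We use a gradient
contraction of the Bakry--\'Emery type \cite{BE}. Let ${\cal U}$ be the
uncoupled Heisenberg evolution from $t$ back to $t'$. Then
$\partial_\mu^i{\cal U}O=\sum_jT_\mu^{ij}\,{\cal U}\partial_\mu^jO$, where the
Bloch matrix $T_\mu$ has norm at most $e^{-(t-t')/2}$. Equation \eqref{basic}
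and the inequality $|{\cal U}O|^2\le{\cal U}|O|^2$ give
$\|\nabla{\cal U}O\|\le e^{-(t-t')/2}\|\nabla O\|$.

The same argument applies, with rate $1$, to the depolarizing semigroup, whose
generator is $-\sum\sigma_\mu^i\partial_\mu^i$. Integrating it over all times
shows that any average of $O$ lies within $\sqrt{3N}\|\nabla O\|$ of the
normalized trace of $O$. This controls $\av{{\cal U}O}-\av{{\cal U}O}_\pi$ at
$t'=-\tau$. For Hermitian $O$, eqs.~\eqref{heis} and \eqref{FF} bound the
derivative of $\av{{\cal U}O}_{t'}$ by $C\kappa\sqrt N\|\nabla{\cal U}O\|$.
Hence
\begin{equation}
|\av O-\av O_\pi|\le C\kappa\sqrt N\,\|\nabla O\|. \label{lip}
\end{equation}

Let $G$ and $G'$ be families of size $C\kappa$. Then
$\partial_\mu^i(G_\nu G'_\nu)=M_{\nu\mu}^iG'_\nu+G_\nu M_{\nu\mu}'^i
+O(\|g_{\nu\mu}\|\|g'_{\nu\mu}\|)$. The remainders sum over $\nu$ to
$O(\kappa^2)$, so $\|\nabla\sum G_\nu G'_\nu\|\le C\kappa^2\sqrt N$. Applying
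eq.~\eqref{lip} to the Hermitian and anti-Hermitian parts, we get
\begin{equation}
\sum_\nu\av{G_\nu G'_\nu}=\sum_\nu\av{G_\nu G'_\nu}_\pi+O(\kappa^3N).
\label{quad}
\end{equation}

We also need to control large fluctuations. Let the $g_{\nu\mu}$ be Hermitian,
with $\av{g_{\nu\mu}}_\pi=0$. Let $k=\kappa^{-1/2}$ and
$\phi(u)=u^2-2k^{-2}(1-\cos ku)$, so that $0\le\phi\le k^2u^4/12$ and
$u^2\le\phi+4\kappa$. As $e^{ikG_\nu}$ is a product of single-atom unitaries,
$\partial_\mu^i\cos kG_\nu=-kM_{\nu\mu}^i\sin kG_\nu+O(k^2\|g_{\nu\mu}\|^2)$.
With $\sin^2ku\le k^2u^2$, this gives
$\|\nabla\sum\phi(G_\nu)\|\le C\kappa^2\sqrt N$. By independence,
$\av{G_\nu^4}_\pi\le C\kappa^4$. So eq.~\eqref{lip} gives
$\sum\av{\phi(G_\nu)}\le C\kappa^3N$, and
\begin{equation}
\sum_\nu\av{n_\nu G_\nu^2}\le C\kappa^3N+4\kappa\sum_\nu\av{n_\nu}. \label{ui}
\end{equation}

\subsection{Dark atoms}

Equations \eqref{ndot} and \eqref{FF}, with $w_\nu=0$, give
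$\sum\av{n_\nu}\le C\kappa^2N$ for $t\ge t_0$. They also give
$\partial_t\av{n_\nu}\le\av{|F_\nu|^2}$, so that
$\sum_\nu\sup_t\av{n_\nu}\le C\tau\kappa^2N$. Thus all but $C\tau\kappa N$ of
these atoms satisfy $\av{n_\nu}\le\kappa$ on $[t_0,0]$. From here on, $\nu$
runs over any set $B'$ of such atoms.

Let $F_\nu^I=\sum_\mu z_{\nu\mu}\sigma_\mu$ and $\bar F_\nu=\av{F_\nu^I}_\pi$.
The rest of $F_\nu$ comes from dark or bad atoms, so
$\sum\av{|F_\nu-F_\nu^I|^2}\le C\kappa^4N$. We have
$\sum\av{n_\nu}|\bar F_\nu|^2\le C\kappa^3N$, and eq.~\eqref{ui} applies to the
two quadratures of $F_\nu^I-\bar F_\nu$. Therefore
\begin{equation}
\sum_\nu\av{|(1-2n_\nu)F_\nu-F_\nu^I|^2}\le C\kappa^3N. \label{lin}
\end{equation}

Let $G$ be a family of size $C\kappa$ on the good lit atoms. So is
$G'={\cal U}G$, and eq.~\eqref{heis} gives
\[
(\partial_{t'}+\lambda)\av{G'_\nu\sigma_\nu}=-\av{G'_\nu(1-2n_\nu)F_\nu}
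+\sum_\mu\av{\big(F_\mu[\sigma_\mu^\dag,G'_\nu]
+F_\mu^\dag[G'_\nu,\sigma_\mu]\big)\sigma_\nu}.
\]
Summed over $\nu$, the last term is $O(\kappa^3N)$, by eq.~\eqref{FF} and
$\sum_\mu\av{|\sum_\nu M_{\nu\mu}'^i\sigma_\nu|^2}\le C\kappa^4N$. In the other
term, we use eq.~\eqref{lin} and then eq.~\eqref{quad}. Integrating from $t_0$
to $t$ gives
\begin{equation}
\sum_\nu\av{G_\nu\sigma_\nu}=\sum_\nu\Big[\av{G_\nu}_\pi\beta_\nu
+\sum_\mu\tr(g_{\nu\mu}X_{\nu\mu})\Big]
+O\big(\kappa^{5/2}N+e^{-(t-t_0)/2}N\big), \label{Gs}
\end{equation}
where, with ${\cal U}_\mu^\dag$ the uncoupled evolution of states from $t'$ to
$t$,
\begin{align*}
\beta_\nu(t)&=-\int_{t_0}^te^{-\lambda(t-t')}\bar F_\nu(t')\,dt',\\
X_{\nu\mu}(t)&=-\int_{t_0}^te^{-\lambda(t-t')}z_{\nu\mu}(t')\,
{\cal U}_\mu^\dag\big[(\sigma_\mu-\av{\sigma_\mu}_\pi)\pi_\mu(t')\big]dt'.
\end{align*}
In eq.~\eqref{ndot}, summed over $\nu$, $F_\nu$ can be replaced by $F_\nu^I$ at
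a cost $O(\kappa^3N)$. Using eq.~\eqref{Gs} with $G_\nu=F_\nu^{I\dag}$, we
obtain, at time $0$,
\begin{equation}
\sum_\nu\av{n_\nu}=\sum_\nu\Big[|\beta_\nu|^2+\sum_\mu y_{\nu\mu}\Big]
+O(\kappa^{5/2}N),\qquad
y_{\nu\mu}=-2\,\mathrm{Re}\int_{t_0}^0e^tz_{\nu\mu}^*
\tr(\sigma_\mu^\dag X_{\nu\mu})\,dt. \label{nB}
\end{equation}

\subsection{Choice of the operators $A_\nu$}

By monotone convergence, there is a speed $v_0$ such that $J$, with its term
$x$ restricted to $|{\bf v}'|\le v_0$, is still positive on a set $\Sigma$ of
non-zero probability. Let $A'$ consist of the good atoms of A with
$|{\bf v}_\mu|\le v_0$. For these, $\|\pi_\mu^{-1}\|\le C$. Let $B'$ consist of
the atoms of B that are admissible above and have
$({\bf r}_\nu/L,{\bf v}_\nu)\in\Sigma$. At time $0$, define
\[
A_\nu=\beta_\nu^*+\sum_{\mu\in A'}X_{\nu\mu}^\dag\pi_\mu^{-1},\qquad
x_{\nu\mu}=\tr X_{\nu\mu}^\dag\pi_\mu^{-1}X_{\nu\mu}.
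\]
The coefficient matrices of this family are damped time integrals of
submatrices of $Z^*$, multiplied by bounded diagonal matrices. It thus has size
$C\kappa$. By eqs.~\eqref{quad} and \eqref{Gs}, both $\av{H_A}$ and $\av K$
equal $\sum_\nu(|\beta_\nu|^2+\sum_{\mu\in A'}x_{\nu\mu})$, up to
$O(\kappa^{5/2}N)$. With eq.~\eqref{nB}, the terms $|\beta_\nu|^2$ cancel, and
\[
\av W=-\sum_{\nu\in B'}\Big[\sum_{\mu\in A'}x_{\nu\mu}-\sum_\mu y_{\nu\mu}\Big]
+O(\kappa^{5/2}N).
\]

We now insert eq.~\eqref{dop} into $X_{\nu\mu}$, and go to the frame that
follows $w_\mu$. Up to $O(b/L^2)$, this gives
$x_{\nu\mu}=|z_{\nu\mu}|^2x(\delta_\mu,\Delta)$ and
$y_{\nu\mu}=|z_{\nu\mu}|^2y(\delta_\mu,\Delta)$, with
$\Delta=\delta_\mu-\hat{\bf r}\cdot({\bf v}_\nu-{\bf v}_\mu)$. Each term is
$O(L^{-2})$, so restoring the omitted atoms changes the sum by
$O(\tau\kappa\,bN)$. By the law of large numbers, the completed sum of the
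leading terms, divided by $N^2/L^2=bN$, converges in probability to a positive
multiple of the integral of the truncated $J$ over $\Sigma$. This limit is
positive and independent of $b$, which proves eq.~\eqref{Wdark}.

\end{document}
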